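# Skyrmion free energy and entropy in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy and the entropy of the topological sectors of a classical spin model on the triangular lattice are derived without a spin-wave approximation. At every temperature, the free energy of the sector with charge $Q$, relative to the trivial sector, is proved to converge to $Q\mu_*(T)$, where $\mu_*$ is the chemical potential that neutralizes the magnet. For $N$ spins at high temperature, the $Q=1$ difference is $-A/T^2+8T/N$ to leading order, with $A$ given in closed form. For $A>0$ the negative entropy difference seen in simulations is therefore a bulk property, while the return of the free energy to positive values is a finite-size effect. In the field-polarized regime the zero-temperature limit of $\mu_*$ is determined as well. If skyrmions cost less energy than antiskyrmions, the lower sign change is also a finite-size effect and moves to zero as $1/\ln N$. This condition is proved for the nearest-neighbor chiral magnet in a strong field.

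## I. INTRODUCTION

Magnetic skyrmions are localized textures with a nonzero topological charge $Q$, which can be stabilized by the Dzyaloshinsky–Moriya interaction (DMI) [1,2]. On a lattice the charge is still an integer [3], but thermal fluctuations change it. Each charge then has its own free energy, and the difference $\Delta F_{10}$ between the sectors $Q=1$ and $Q=0$ decides which is more probable. Near zero temperature, harmonic theory attributes an excess entropy to the soft modes of the skyrmion [4].

Beyond the harmonic regime, most knowledge is numerical. Simulations show a thermally induced net charge [5–7]. Schick *et al.* [8] computed $\Delta F_{10}$ for up to $28\times28$ spins. They found that it is negative in a window of temperatures, that the entropy difference $\Delta S_{10}$ also changes sign, and that the window closes in strong fields. Nagyfalusi *et al.* [9] reached $128\times128$ spins by metadynamics. They obtained a parabolic dependence on $Q$ at high temperature and a kink at $Q=0$ at low temperature, with separate chemical potentials for skyrmions and antiskyrmions. Analytically, Hou *et al.* [6] found the scaling $\langle Q\rangle\propto D^2B/T^3$ from a single-triangle estimate and a continuum approximation. Tang [10] expanded the fluctuations of the spin triple product in the Heisenberg model. These works leave open which of the sign changes survive in a macroscopic sample.

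In this paper, we address this question by proof, for the class of Hamiltonians used in Refs. [8,9]. We show that $\Delta F_{10}$ has a thermodynamic limit at every temperature. We then determine this limit at high and low temperature and locate the sign changes as functions of the system size. Several of our tools are adapted from earlier work:

- the ratio-limit argument of Chung and Erdős [11] and the extraction of a Bernoulli part [12];
- saddle-point expansions at fixed charge [13,14];
- probability estimates in the spirit of Ruelle [15].

## II. METHODS

### A. Spin model

We consider unit spins on a periodic triangular lattice of $N=L^2$ sites, with

$$
\mathcal H=\frac12\sum_{i\ne j}\mathbf S_i\mathcal J_{ij}\mathbf S_j+\sum_i\mathbf S_i\mathcal K\mathbf S_i-h\sum_i z_i .\tag{1}
$$

Here $z_i=S_i^z$ and $h=\mu_{\rm s}B$. The tensors $\mathcal J_{ij}=\mathcal J_{ji}^T$ are translation invariant and vanish beyond a distance $r\ge1$. We take $L$ large compared with $r$, set $k_{\rm B}=1$ and $\beta=1/T$, and fix a unit of energy. Positive constants $c,C$ may change from line to line and never depend on $N$ or $T$.

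The charge is that of Berg and Lüscher [3], with the sign convention of Ref. [8]:

$$
Q=-\frac1{4\pi}\sum_\triangle\Omega_\triangle .\tag{2}
$$

Here $\Omega_\triangle\in(-2\pi,2\pi)$ is the signed spherical area spanned by the spins of an elementary triangle, taken counterclockwise. It is defined and continuous unless the origin lies in the convex hull of the three spins. Such configurations have measure zero and are excluded. Since $-Q$ is a mapping degree, $Q$ can also be obtained by counting, with signs, the triangles that cover $-\hat{\mathbf z}$.

### B. Thermodynamic quantities

Let $Z_Q$ be the integral of $e^{-\beta\mathcal H}$ over configurations of charge $Q$, with normalized uniform measure for each spin. The differences

$$
\Delta F_{Q0}=-T\ln(Z_Q/Z_0),\qquad \Delta S_{Q0}=-\partial_T\Delta F_{Q0}
$$

refer to the whole system and are not divided by $N$. We also introduce

$$
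\Xi(\beta,\lambda)=\sum_QZ_Qe^{\lambda Q},\qquad p_N=\frac{\ln\Xi}{N},\qquad \mathbb P_\lambda(Q)=\frac{Z_Qe^{\lambda Q}}{\Xi}.
$$

The weight $e^{\lambda Q}$ corresponds to a chemical potential $\mu=T\lambda$.

Both $\mathcal H$ and $Q$ are sums of bounded local terms. A torus of side $kL$ differs from $k^2$ tori of side $L$ only along the cuts. Hence $p_N$ has a limit $p$, convex in $\lambda$, with

$$
|p_N-p|\le C(\beta+|\lambda|)/L.\tag{3}
$$

### C. Binomial part of the charge

Select $n\ge cN$ blocks, each consisting of a site and its six neighbors, separated by distances larger than $r$. In one block, let the outer spins have polar angle $\pi/4$ and tilt radially outward. If the central spin is near $\hat{\mathbf z}$, the six triangles cover a spherical hexagon of some area $a$. If it is near $-\hat{\mathbf z}$, they cover the complement with opposite orientation, giving $a-4\pi$.

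Reversing the $z$ component of the central spin thus raises $Q$ by exactly one. This stays true when the seven spins vary in small fixed caps. Mirroring the outer spins reverses the sign. Placing such a texture in every block, with all other spins near $\hat{\mathbf z}$, gives

$$
\Xi(\beta,\lambda)\ge e^{|\lambda|n-C(1+\beta)N}.\tag{4}
$$

Let $\nu$ be the distribution of a block whose spins are uniform in these caps, with the reversal decided by a fair coin. Given all spins outside the blocks, the blocks are independent, and their densities are at least $e^{-C(\beta+|\lambda|)}$. The distribution of each block can therefore be written as $\delta\nu+(1-\delta)\nu'$, where $\nu'$ is another probability distribution and

$$
\delta=e^{-C(1+\beta+|\lambda|)}.
$$

Let $K$ count the blocks drawn from $\nu$, and let $X$ count the reversed central spins among them. Then $K$ is binomial with parameters $(n,\delta)$, and $Q=Q'+X$. Given $Q'$ and $K$, the variable $X$ is binomial with parameters $(K,1/2)$. In particular,

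$$
\partial_\lambda^2p_N=\mathrm{Var}(Q)/N\ge n\delta/(4N)\ge c\delta.\tag{5}
$$

Now let $0<\eta\le1/8$ and $n\delta\ge8$. By the Chernoff and Hoeffding bounds, $K\ge n\delta/2$ and $|X-K/2|\le\eta K$ hold except with probability $3e^{-\eta^2n\delta}$. On this event, $\binom K{X\pm1}/\binom KX\ge1-4\eta-2/K$. Shifting $X$ by one at fixed $Q'$ and $K$ yields

$$
\mathbb P_\lambda(Q\pm1)\ge\Big(1-4\eta-\frac4{n\delta}\Big)\Big[\mathbb P_\lambda(Q)-3e^{-\eta^2n\delta}\Big].\tag{6}
$$

### D. Averages at infinite temperature

Let $\langle\cdot\rangle_\infty$ denote the average over independent uniform spins. Two rules simplify the high-temperature series.

(i) The average of $\Omega_{123}$ over any one of its spins vanishes, by reflection in the plane of the other two. A term correlates with $\Omega_{123}$ only if it contains all three spins.

(ii) Consider a function of the two spins on a bond, multiplied by a site-independent function of the spin at the opposite vertex of the triangle. Its correlations with $\Omega$ cancel between the two triangles sharing the bond, because they traverse it in opposite directions.

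The triangles $(\mathbf S_1,\mathbf S_2,\pm\mathbf S_3)$ together form a lune of area $2\alpha$, where $\alpha$ is the angle at $\mathbf S_3$. Hence $\langle|\Omega|\phi\rangle_\infty=\langle\alpha\phi\rangle_\infty$ for every $\phi$ even in $\mathbf S_3$. The angle $\alpha$ is uniform on $[0,\pi]$ and independent of the polar angles $\vartheta_1,\vartheta_2$ of $\mathbf S_1,\mathbf S_2$ about $\mathbf S_3$.

Since $|\Omega|$ is the sum of the three angles minus $\pi$, we recover the known moment [16]

$$
\langle\Omega^2\rangle_\infty=3\langle\alpha^2\rangle_\infty-\pi\langle\alpha\rangle_\infty=\pi^2/2 .
$$

By rule (i), different triangles are uncorrelated. There are $2N$ of them, so

$$
\langle Q^2\rangle_\infty=N/16.\tag{7}
$$

The triple product $t=\mathbf S_1\cdot(\mathbf S_2\times\mathbf S_3)$ has the sign of $\Omega$ and modulus $\sin\vartheta_1\sin\vartheta_2\sin\alpha$. Therefore

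$$
\langle\Omega t\rangle_\infty=\Big(\frac\pi4\Big)^2\langle\alpha\sin\alpha\rangle_\infty=\frac{\pi^2}{16},\qquad
\langle\Omega t\,\mathbf S_1\!\cdot\!\mathbf S_2\rangle_\infty=\Big(\frac23\Big)^2\langle\alpha\sin\alpha\cos\alpha\rangle_\infty=-\frac19 .
$$

Rotational invariance fixes the following tensors:

$$
\begin{aligned}
\langle\Omega S_1^aS_2^bS_3^c\rangle_\infty&=g\,\epsilon_{abc},\\
\langle\Omega S_1^aS_2^bS_3^cS_3^dS_3^e\rangle_\infty&=\tfrac g5(\delta_{cd}\epsilon_{abe}+\delta_{ce}\epsilon_{abd}+\delta_{de}\epsilon_{abc}),\\
\langle\Omega S_1^aS_1^{d}S_2^bS_2^{e}S_3^c\rangle_\infty&=g'(\delta_{ab}\epsilon_{dec}+\delta_{ae}\epsilon_{dbc}+\delta_{db}\epsilon_{aec}+\delta_{de}\epsilon_{abc}).
\end{aligned}\tag{8}
$$

In the second line, the $\ell=3$ part cannot couple to two vectors. In the third, the traces vanish by rule (i), leaving the unique invariant of angular momenta $(2,2,1)$. Contraction gives $6g=\pi^2/16$ and $30g'=-1/9$, so

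$$
g=\pi^2/96,\qquad g'=-1/270.
$$

### E. Fluctuations around the field-polarized state

Suppose that $\mathbf S_i=\hat{\mathbf z}$ is a ground state for all large $L$ at a field $h_{\rm s}$, and let $h>h_{\rm s}$. Write $E$ for the energy above this state. Put $f_\Lambda=\sum_{i\in\Lambda}|\mathbf S_i-\hat{\mathbf z}|^2$, and let $f$ be the sum over all sites. Then

$$
E\ge(h-h_{\rm s})f/2,\qquad|\Omega_\triangle|\le Cf_\triangle.
$$

Moreover, $E$ is a finite-range quadratic form in the deviations $\mathbf S_i-\hat{\mathbf z}$, because its linear part is proportional to $\sum_i(1-z_i)=f/2$.

The values of $\mu$ for which $\mathcal E=E-\mu Q\ge0$ on all periodic configurations form a compact interval $I$, with $0$ in its interior. Fix $\mu$ in the interior. Then $\mathcal E$ is a convex combination of $E$ and a nonnegative function, so $\mathcal E\ge c_0f$ for some $c_0>0$. In this subsection, averages are taken with weight $e^{-\beta\mathcal E}$ and $\beta\ge1$.

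Let $\mathcal E_\Lambda$ be the value of $\mathcal E$ after all spins outside $\Lambda$ are set to $\hat{\mathbf z}$. Let $\partial\Lambda$ consist of the sites within distance $r$ of both $\Lambda$ and its complement $\Lambda^c$. Then

$$
|\mathcal E-\mathcal E_\Lambda-\mathcal E_{\Lambda^c}|\le C_0f_{\partial\Lambda},\qquad c_0f_\Lambda\le\mathcal E_\Lambda\le Cf_\Lambda .
$$

With $\mathcal G=\mathcal E_{\Lambda^c}+C_0f_{\partial\Lambda\setminus\Lambda}$, which depends only on spins outside $\Lambda$, these inequalities give

$$
\mathcal E-\mathcal E_\Lambda+2C_0f_{\partial\Lambda}\ge\mathcal G,\qquad \mathcal E\le\mathcal G+Cf_\Lambda.
$$

Use the first in the numerator and the second in the denominator of the average below. The integral over $\Lambda^c$ cancels, and we obtain

$$
\big\langle e^{\beta(\mathcal E_\Lambda-2C_0f_{\partial\Lambda})}\big\rangle\le(C\beta)^{|\Lambda|}.\tag{9}
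$$

For a set $G$, let $\Lambda_k$ ($k\ge1$) be its neighborhood of radius $(2r+1)k$. The layers $\partial\Lambda_k$ are disjoint from each other and from $G$. Also $\partial\Lambda_k\subset\Lambda_{k+1}$ and $|\Lambda_k|\le Ck^2|G|$.

We combine Eq. (9) for these sets by Hölder's inequality, with weights $(1-\rho)\rho^{k-1}$, and use $\mathcal E_{\Lambda_k}\ge c_0f_{\Lambda_k}$. In the exponent, a site of $\partial\Lambda_k$ has coefficient at least $c_0\rho^k-2C_0(1-\rho)\rho^{k-1}$. This is nonnegative for a fixed $\rho$ close to one. Sites of $G$ have coefficient $c_0$, and all remaining sites have nonnegative coefficients. Thus, uniformly in $N$,

$$
\big\langle e^{c_0\beta f_G}\big\rangle\le(C\beta)^{C|G|}.\tag{10}
$$

## III. RESULTS

We begin with the thermodynamic limit. No assumption on the phase of the system is needed.

**Theorem 1.** *For every $T>0$, the function $p(\beta,\lambda)$ has a unique minimizer $\lambda_*$. Put $\mu_*(T)=T\lambda_*$. For each integer $Q$ there is a constant $C$ such that*

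$$
|\Delta F_{Q0}-Q\mu_*(T)|\le Te^{C(1+\beta)}N^{-1/4}\tag{11}
$$

*whenever $N^{1/4}\ge e^{C(1+\beta)}$.*

*Proof.* Equations (4) and (5) show that $\lambda_*$ exists, is unique, and satisfies $|\lambda_*|\le C(1+\beta)$. By continuity and Eq. (4), there is also a $\hat\lambda$ obeying the same bound with $\mathbb P_{\hat\lambda}(Q\le0)=1/2$. We write $\mathbb P=\mathbb P_{\hat\lambda}$.

Draw two independent configurations. With probability at least $1/4$, the first has $Q\ge0$ and the second has $Q\le0$. Exchange their spins one site at a time, row by row. Each step changes the charge of the first configuration by less than six, so at some step it has $|Q|\le3$.

Exchanging the first $m$ sites preserves the uniform measure. It changes the joint weight by a factor of at most $e^{C(1+\beta)L}$, because the boundary of the exchanged region has length $O(L)$. Summing over $m$,

$$
\tfrac14\le(N+1)\,e^{C(1+\beta)L}\,\mathbb P(|Q|\le3).
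$$

Hence some charge $Q_0$ with $|Q_0|\le3$ has probability at least $\omega=e^{-C_1(1+\beta)L}$, for a constant $C_1$.

Choose $\eta$ by $\eta^2n\delta=3C_1(1+\beta)L$. Then

$$
cL^{-1/2}\le\eta\le e^{C(1+\beta)}L^{-1/2},
$$

and the assumption on $N$ makes $\eta$ as small as needed. Equation (6) now gives $\mathbb P(Q\pm1)\ge(1-6\eta)\mathbb P(Q)$ whenever $\mathbb P(Q)\ge\omega/2$. Start from $Q_0$ and apply this in both directions to a fixed number of consecutive charges. The result is

$$
\mathbb P(0)\ge\omega/2,\qquad|\ln(Z_Q/Z_0)+Q\hat\lambda|\le C\eta .\tag{12}
$$

Finally, $\Xi(\beta,\lambda_*)\ge Z_0\ge\frac12\omega\,\Xi(\beta,\hat\lambda)$. With Eq. (3), this gives

$$
p(\beta,\hat\lambda)-p(\beta,\lambda_*)\le C(1+\beta)/L.
$$

The strong convexity in Eq. (5) then yields $|\hat\lambda-\lambda_*|\le e^{C(1+\beta)}L^{-1/2}$. Together with Eq. (12), this proves Eq. (11). ∎

Theorem 1 implies $\Delta F_{10}+\Delta F_{-10}\to0$. Thus the kink at $Q=0$ found in Ref. [9] disappears at any fixed temperature as the sample grows. If $p$ is differentiable at $\lambda=0$, strict convexity also shows that $\mu_*$ has the sign opposite to the mean charge density $\partial_\lambda p(\beta,0)$. Any positive density, however small, makes $Q=1$ more probable than $Q=0$ in a large enough system.

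We turn to high temperatures and assume the $C_{3v}$ symmetry of a (111) surface. The tensor for a nearest-neighbor bond along $\hat{\mathbf x}$ then has the form

$$
\mathcal J=\begin{pmatrix}J_\parallel+J_a&D_z&-D\\-D_z&J_\parallel-J_a&\Gamma\\D&\Gamma&J_z\end{pmatrix}.
$$

Here $D$ is the in-plane DMI, and $J_a$ and $\Gamma$ are two-site anisotropies. Define

$$
A=\frac{\sqrt3\,h}{36\pi}\Big[(3\pi^2+16)D^2+\frac{3\pi^2-16}{5}\,(2J_a^2-\Gamma^2)\Big].\tag{13}
$$

For $h>0$, the condition $|D|>|\Gamma|/4$ is sufficient for $A>0$. If $J_a=\Gamma=0$, then $A\approx0.70\,hD^2$.

**Theorem 2.** *There are $T_0$ and $N_0$ such that, uniformly for $T\ge T_0$ and $N\ge N_0$,*

$$
\Delta F_{10}=-\frac A{T^2}+\frac{8T}N+O\Big(\frac1{T^3}+\frac1N+\frac T{N^2}\Big),\tag{14}
$$

$$
\Delta S_{10}=-\frac{2A}{T^3}-\frac8N+O\Big(\frac1{T^4}+\frac1{T^2N}+\frac1{N^2}\Big).\tag{15}
$$

*If $A>0$, the thresholds can be chosen so that $\Delta S_{10}<0$ throughout this range. In this range $\Delta F_{10}$ then changes sign exactly once, from negative to positive, at*

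$$
T_+=(AN/8)^{1/3}+O(1).\tag{16}
$$

*Proof.* We use the standard consequence of the cluster expansion [17]. For a finite-range interaction with sufficiently small complex local terms, the partition function is nonzero, and its logarithm per site is analytic and bounded uniformly in the volume. This applies to $p_N$ in a fixed complex neighborhood of $(\beta,\lambda)=(0,0)$.

*Mean charge.* Write $\mathcal H=W-hM$, with $M=\sum_iz_i$ and $\mathcal K$ taken traceless, and put $w_{ij}=\mathbf S_i\mathcal J_{ij}\mathbf S_j$. Reversing all spins changes the sign of $Q$, so only odd powers of $M$ contribute to $\langle Q\mathcal H^k\rangle_\infty$. Rules (i) and (ii) give

$$
\langle QM\rangle_\infty=\langle QMW\rangle_\infty=\langle QM^3\rangle_\infty=0.
$$

Consequently,

$$
\partial_\lambda p_N(\beta,0)=\frac{\beta^3h}{2N}\langle QMW^2\rangle_\infty+O(\beta^4).
$$

Consider a triangle with side $ij$ and opposite vertex $k$, and let $l$ be a site outside it. A contributing term of $MW^2$ contains all three vertices and contains each outside spin an even number of times. Terms involving $\mathcal K$, and the terms $z_kw_{ij}^2$, either vanish or cancel by rule (ii). The remaining terms, each with a factor of two, are

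$$
(z_i+z_j+z_k)w_{ik}w_{kj},\qquad z_kw_{il}w_{lj},\qquad z_lw_{lk}w_{ij}.
$$

Averaging over $\mathbf S_l$ turns the last two into $\frac13z_k\mathbf S_i\mathcal J_{il}\mathcal J_{lj}\mathbf S_j$ and $\frac13(\hat{\mathbf z}\mathcal J_{lk}\mathbf S_k)w_{ij}$. Their sums over $l$ would cancel by rule (ii) if they also included $l=k$ and $l=i,j$, respectively. We may therefore replace them by minus these missing terms. All couplings beyond nearest neighbors drop out.

There are $6N$ choices of a triangle and a vertex, so $\langle QMW^2\rangle_\infty=-3N\bar Y/\pi$. Here $\bar Y$ is the average, over the two orientations of triangles, of

$$
Y=\Big\langle\Omega_{123}\Big[(z_1+z_2+z_3)w_{13}w_{32}-\tfrac13z_3\mathbf S_1\mathcal J_{13}\mathcal J_{32}\mathbf S_2-\tfrac13\big(\hat{\mathbf z}(\mathcal J_{13}+\mathcal J_{23})\mathbf S_3\big)w_{12}\Big]\Big\rangle_\infty .
$$

Put $P=\mathcal J_{13}$ and $R=\mathcal J_{32}$, and write $[P]_c=\epsilon_{abc}P_{ab}$ for the axial vector of a matrix. Equation (8) gives

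$$
\begin{aligned}
Y={}&-\tfrac{2g}{15}[PR]_z-g'\big([P^TR]_z+[PR^T]_z+[R]_z\operatorname{tr}P+[P]_z\operatorname{tr}R\big)\\
&-\big(\tfrac g5+2g'\big)\big\{(P\hat{\mathbf z})\cdot[R]+(R^T\hat{\mathbf z})\cdot[P]\big\}-\tfrac g3\,(P^T\hat{\mathbf z}+R\hat{\mathbf z})\cdot[\mathcal J_{12}].
\end{aligned}
$$

Passing from an upward to a downward triangle transposes all three bond tensors. Hence their symmetric and antisymmetric parts contribute separately to $\bar Y$.

- For the antisymmetric parts, let $s=(\mathbf D_{13}\times\mathbf D_{32})_z=-\sqrt3D^2/2$, where $\mathbf D_{ij}=[\mathcal J_{ij}]/2$. Then $[PR]_z=-s$ and $[P^TR]_z=[PR^T]_z=s$. The braces equal $4s$, and the last scalar product equals $-4s$. The contribution is $(2g/3-10g')s$.
- For the symmetric parts, $[P]$, $[R]$ and $[\mathcal J_{12}]$ vanish. Rotating $\mathcal J$ by $240^\circ$ and $120^\circ$ gives $[PR]_z=\frac{\sqrt3}2(2J_a^2-\Gamma^2)$. The contribution is $-(2g/15+2g')[PR]_z$.

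Inserting $g$ and $g'$ gives $-24h\bar Y/\pi=A$, that is,

$$
\partial_\lambda p_N(\beta,0)=A\beta^3/16+O(\beta^4).
$$

By Eq. (7), $\partial_\lambda^2p_N(0,0)=1/16$. The equation $\partial_\lambda p_N=0$ therefore has an analytic solution on a disk independent of $N$:

$$
\lambda_N(\beta)=-A\beta^3+O(\beta^4).\tag{17}
$$

*Projection onto a sector.* Put $\psi(\theta)=\Xi(\beta,\lambda_N+i\theta)/\Xi(\beta,\lambda_N)$. Fourier inversion gives

$$
\frac{Z_1}{Z_0}=e^{-\lambda_N}\,\frac{\int_{-\pi}^\pi e^{-i\theta}\psi\,d\theta}{\int_{-\pi}^\pi\psi\,d\theta}.\tag{18}
$$

For a small fixed $\theta_0$ and small complex $\beta$, Taylor expansion on $|\theta|\le\theta_0$ shows that

$$
\psi=e^{-N\chi\theta^2/2+O(N|\theta|^3)},\qquad|\psi|\le e^{-N\theta^2/64},\qquad\chi=\tfrac1{16}+O(\beta).
$$

For $\theta_0\le|\theta|\le\pi$, fix the spins outside the blocks of Sec. II C, and suppose that $|\beta|,|\lambda_N|\le\varepsilon$. The fair coin bounds the modulus of each block integral by $1-\delta[1-\cos(\theta_0/2)]+C\varepsilon$, with $\delta$ evaluated at $\beta=\lambda=0$. The remaining weight and $1/|\Xi(\beta,\lambda_N)|$ are at most $e^{C\varepsilon N}$. Thus $|\psi|\le e^{-cN}$ in this range if $\varepsilon$ is small enough.

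It follows that $|\int\psi|\ge cN^{-1/2}$ and $\int\theta^2|\psi|=O(N^{-3/2})$. Also $\int\theta\psi=O(N^{-3/2})$, since the odd part of $\psi$ is $O(N|\theta|^3e^{-cN\theta^2})$. The quotient of integrals in Eq. (18) is therefore $1+O(1/N)$, and

$$
\beta\Delta F_{10}=\lambda_N(\beta)+r_N(\beta)/N,\tag{19}
$$

with $r_N$ analytic and uniformly bounded on a fixed disk.

At $\beta=0$ the function $\psi$ is even, so the quotient is $1-1/(2\chi N)+O(N^{-2})$. Hence $r_N(0)=8+O(1/N)$, and Eq. (14) follows. Equation (15) follows by applying $\beta\partial_\beta-1$ to Eq. (19) and using Cauchy's estimates. This operator removes the term linear in $\beta$.

For $A>0$, the two negative terms in Eq. (15) dominate the remainder. Thus $\Delta F_{10}$ increases strictly, and solving Eq. (14) for its zero gives Eq. (16). ∎

In the thermodynamic limit, the leading terms are

$$
\Delta F_{10}\simeq-A/T^2,\qquad\Delta S_{10}\simeq-2A/T^3,\qquad\Delta U_{10}\simeq-3A/T^2,
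$$

where $\Delta U_{10}$ is the internal-energy difference. For $A>0$, the $Q=1$ sector is favored by energy and opposed by entropy at all sufficiently high temperatures. The leading coefficient is independent of the isotropic exchange, the on-site anisotropy and all longer-range couplings. Moreover, increasing the field does not change the sign of $A$. A window that has closed in a small sample at strong field, as in Ref. [8], reopens in a larger one.

For low temperatures, we take $h>h_{\rm s}$ as in Sec. II E. Let $E_Q$ be the infimum of $E$ over textures of charge $Q$ that equal $\hat{\mathbf z}$ outside a finite set. Define

$$
\gamma_\pm(\mu)=\inf_{\pm Q>0}(E_Q-\mu Q),\qquad\gamma=\min(\gamma_+,\gamma_-).
$$

On the interval $I$ these functions are nonnegative and concave, with $\gamma_+$ strictly decreasing and $\gamma_-$ strictly increasing. Outside $I$, truncating a periodic configuration with $\mathcal E<0$ shows that $\gamma=-\infty$. Being upper semicontinuous, $\gamma$ has a maximizer $\mu_0$, which is unique by the monotonicity of $\gamma_\pm$.

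Since $\gamma\le(E_1+E_{-1})/2$ everywhere, we have

$$
\mu_0=(E_1-E_{-1})/2\tag{20}
$$

whenever no other nonzero charge has a lower $E_Q-\mu Q$ at this value of $\mu$.

**Theorem 3.** *Let $h>h_{\rm s}$. Then $\mu_*(T)\to\mu_0$ as $T\to0$, while for large $N$ one has $\Delta F_{10}>0$ for $T\le c/\ln N$. If*

$$
\inf_{Q>0}E_Q<\inf_{Q<0}E_Q,\tag{21}
$$

*then $\mu_0<0$, and there is a $T_1>0$ independent of $N$ such that $\Delta F_{10}<0$ for $C/\ln N\le T\le T_1$.*

*Proof.* Fix $\mu>\mu_0$ in the interior of $I$, so that $\gamma_+(\mu)<\gamma_-(\mu)$. We show that the mean charge at this chemical potential is positive for small $T$, uniformly in large $N$.

Call a site a core site if $|\mathbf S_i-\hat{\mathbf z}|\ge1$. Fix a large integer $k_0$. Group the core sites into islands by joining those at distance at most $d=(2r+1)(k_0+1)$. Every triangle covering $-\hat{\mathbf z}$ touches exactly one island. Counting these triangles assigns charges $Q_G$ to the islands $G$, with $Q=\sum_GQ_G$ and $|Q_G|\le6|G|$.

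*Large islands.* By Eq. (10), all sites of a given set $G$ are core sites with probability at most $[(C\beta)^Ce^{-c_0\beta}]^{|G|}$. The number of possible islands of a given size through a given site grows at most exponentially with the size. Fix $m\ge2\gamma_-/c_0$. For large $\beta$, islands with more than $m$ sites contribute at most $e^{-\beta\gamma_-}$ to the mean absolute charge per site.

*Small negative islands.* Suppose that $G$ is an island with $|G|\le m$ and $Q_G<0$. For $k\le k_0$, truncation to $\Lambda_k$ gives a finite texture of charge $Q_G$. Hence $\mathcal E_{\Lambda_k}\ge\gamma_-$. Hölder's inequality with equal weights, applied to Eq. (9), gives for large $\beta$

$$
\Big\langle\exp\Big[\frac\beta{k_0}\Big(\sum_{k=1}^{k_0}\mathcal E_{\Lambda_k}-2C_0f_{\Lambda_{k_0+1}}\Big)\Big]\Big\rangle\le\beta^{C}.
$$

The constant may now depend on $m$ and $k_0$. By Eq. (10), the event $f_{\Lambda_{k_0+1}}\ge\gamma_-/c_0$ has probability at most $\beta^Ce^{-\beta\gamma_-}$. On its complement, Markov's inequality bounds the probability that $G$ is a negative island by

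$$
\beta^C\exp\Big[-\beta\gamma_-\Big(1-\frac{2C_0}{c_0k_0}\Big)\Big].
$$

There are finitely many shapes of small islands. For any $\eta>0$, we can thus choose $k_0$ so that the mean charge per site of all negative islands has modulus at most $e^{-\beta(\gamma_--\eta)}$ for large $\beta$.

*Positive islands.* Choose a finite texture $\mathbf S^*$ with positive charge and $\mathcal E<\gamma_++\eta/2$. Surround it by a box with margin larger than $d$. By Eq. (10), for large $\beta$ all spins in the box lie within a small fixed distance of $\hat{\mathbf z}$ with probability at least $1/2$.

On this event, apply to each spin in the support of $\mathbf S^*$ a fixed rotation taking $\hat{\mathbf z}$ to $\mathbf S_i^*$. This preserves the uniform measure. By continuity, it raises $\mathcal E$ by at most $\gamma_++\eta/2$ and creates at least one positive island in the box. Summing over translations, the mean charge per site of positive islands is at least $e^{-\beta(\gamma_++\eta)}$ for large $\beta$.

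*The limit.* Taking $2\eta<\gamma_--\gamma_+$ gives $\partial_\lambda p_N(\beta,\beta\mu)>0$. By convexity, $\mu_*(T)\le\mu$ for small $T$.

If instead $\mu>\max I$, some periodic configuration has $\mathcal E<0$. Restricting the integral to a neighborhood of it gives $p(\beta,\beta\mu)>p(\beta,0)$ for large $\beta$. Convexity again gives $\mu_*(T)\le\mu$. Hence $\limsup_{T\to0}\mu_*\le\mu_0$. Exchanging the roles of the two signs gives the opposite bound.

*Finite systems.* A nonzero charge requires a core site. Equation (10) at $\mu=0$ therefore gives

$$
\mathbb P_0(Q\ne0)\le N(C\beta)^Ce^{-c_0\beta}.
$$

This is below $1/2$ for $T\le c/\ln N$, and then $Z_0>Z_1$.

Condition (21) states that $\gamma_+(0)<\gamma_-(0)$, which implies $\mu_0<0$. Choose $T_1$ so that $\mu_*\le\mu_0/2$ for $T\le T_1$. For $C/\ln N\le T\le T_1$ with $C$ large, the error in Eq. (11) is $O(N^{-1/8})$. Thus $\Delta F_{10}<0$ in this range. ∎

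The limits $T\to0$ and $N\to\infty$ do not commute. A small cold sample is collinear in the sector $Q=0$, and a skyrmion costs a positive energy. A macroscopic neutral sample already contains textures of both signs, so its charge can also be raised by removing an antiskyrmion. Equation (20) is the average of these two energy changes.

It remains to show that condition (21) holds in a concrete model. Consider

$$
\mathcal H=\sum_{\langle ij\rangle}\big\{-J\,\mathbf S_i\cdot\mathbf S_j+D\,[z_i\,\mathbf e_{ij}\cdot\mathbf S_j-z_j\,\mathbf e_{ij}\cdot\mathbf S_i]\big\}-h\sum_iz_i,\tag{22}
$$

where $\mathbf e_{ij}$ is the unit vector from $i$ to $j$.

**Theorem 4.** *Fix $J$ and $D\neq0$ in Eq. (22). For sufficiently large $h$, condition (21) holds, and*

$$
\mu_0=-\frac{3D^2}{2h}\,[1+o(1)]\qquad(h\to\infty).
$$

*Proof.* Rotating all spins by $\pi$ about $\hat{\mathbf z}$ reverses $D$, so we take $D>0$. Let sites 1 and 2 be neighbors with $\mathbf e_{12}=\hat{\mathbf x}$. Let 3 and 4 be their common neighbors above and below the bond. The configuration $\mathbf S_1=-\mathbf S_2=\mathbf u$, with all other spins equal to $\hat{\mathbf z}$, has energy $2h+12J+2Du^x$. Its minimum is $E^\circ=2h+12J-2D$, at $\mathbf u=-\hat{\mathbf x}$. We call this the optimal pair.

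*Charge near the optimal pair.* Replacing the diagonal 12 by 34 gives a triangulation in which no triangle covers $-\hat{\mathbf z}$. The charge is therefore that of the four faces of the tetrahedron $\mathbf S_1,\dots,\mathbf S_4$. It vanishes unless the tetrahedron contains the origin, in which case

$$
Q=-\operatorname{sgn}\big[\mathbf S_1\cdot(\mathbf S_3\times\mathbf S_4)\big]=\operatorname{sgn}\big[(\mathbf S_3-\mathbf S_4)\cdot(\hat{\mathbf y}+o(1))\big].\tag{23}
$$

If $\mathbf S_2=-\mathbf S_1$ and the triple product is nonzero, an arbitrarily small tilt of $\mathbf S_2$ toward $-(\mathbf S_3+\mathbf S_4)$ puts the origin inside. Hence $E_{\pm1}\le E^\circ$.

*Nearly minimal textures.* A charged texture has a triangle with $-\hat{\mathbf z}=\sum_ia_i\mathbf S_i$ and $a_i\ge0$. Some side of it satisfies $z_i+z_j\le0$. Otherwise one spin, say $k$, has $z_k<0$, and the other two have $z_i,z_j>|z_k|$. Cancellation of the in-plane components then forces $a_k\le a_i+a_j$, so that $\sum a_iz_i\ge0$, a contradiction.

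Now take any sequence of charged textures with $h\to\infty$ and $E\le E^\circ+o(1)$. Use lattice symmetry to label this side 12. Since $E\ge(h-C)\sum_i(1-z_i)$, the sum of $1-z_i$ over all other sites tends to zero, and $z_1+z_2\to0$.

Covering the south pole requires nonnegative combinations of $\mathbf S_1,\mathbf S_2$ whose directions tend to $-\hat{\mathbf z}$. This forces $\mathbf S_1+\mathbf S_2\to0$: along a nonzero horizontal limit of that sum, all such directions would have a component bounded away from zero. Thus, along convergent subsequences, $E\ge2h+12J+2Du^x+o(1)$, and the textures converge to the optimal pair. It follows that

$$
E_{\pm1}=E^\circ+o(1),\qquad E_Q\ge E^\circ+c\quad\text{for }|Q|\ge2.\tag{24}
$$

*Splitting between the two signs.* Take a texture of charge $\pm1$ whose energy is within $o(1/h)$ of $E_{\pm1}$. Its tetrahedron contains the origin, so a positive combination of $\mathbf S_1,\mathbf S_2$ has direction $-\hat{\mathbf z}+o(1)$. Decompose this combination along the orthogonal vectors $\mathbf S_1\pm\mathbf S_2$. Since $\mathbf S_1-\mathbf S_2\to-2\hat{\mathbf x}$, the sum $\mathbf S_1+\mathbf S_2$ also has direction $-\hat{\mathbf z}+o(1)$.

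Replacing $\mathbf S_2$ by $-\mathbf S_1$ lowers the Zeeman energy by $h[1-o(1)]|\mathbf S_1+\mathbf S_2|$. It changes the interaction energy by at most $C|\mathbf S_1+\mathbf S_2|$, so the total energy does not increase.

Spins 3 and 4 are not coupled to each other. Their local fields are

$$
\mathbf H_{3,4}=[h+O(1)]\hat{\mathbf z}\pm\sqrt3D\,\hat{\mathbf y}+o(1).
$$

Let $\mathbf S_3^*,\mathbf S_4^*$ be the directions of these fields. Then $\mathbf S_3^*-\mathbf S_4^*=(2\sqrt3D/h)[\hat{\mathbf y}+o(1)]$. By Eq. (23), the aligned configuration is a limit of textures with $Q=1$.

If the original charge was $-1$, Eq. (23) shows that alignment lowers the energy by

$$
\tfrac12\sum_{i=3,4}|\mathbf H_i|\,|\mathbf S_i-\mathbf S_i^*|^2\ge\frac{h+O(1)}4\,\big|(\mathbf S_3-\mathbf S_4)-(\mathbf S_3^*-\mathbf S_4^*)\big|^2\ge[3-o(1)]\frac{D^2}h .
$$

Conversely, start from charge $+1$ and align the two spins. Moving both to their spherical midpoint costs $[3+o(1)]D^2/h$ and gives a limit of textures with $Q=-1$. Hence

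$$
E_{-1}-E_1=[3+o(1)]D^2/h .
$$

Together with Eq. (24), this proves condition (21). Finally, $E_Q\ge ch|Q|$, so for $\mu=O(1/h)$ we have $E_Q-\mu Q\ge E_Q(1-C/h^2)$. By Eq. (24), charges $|Q|\ge2$ do not compete, and Eq. (20) applies. ∎

Theorems 2 and 3 together prove the sign changes reported in Ref. [8] for every sufficiently large system with $h>h_{\rm s}$ and $A>0$. The free-energy difference is positive at very low temperature, negative on $[T_0,T_+)$, and positive above $T_+$. The entropy difference is consequently positive somewhere below $T_0$, and it is negative everywhere above $T_0$. Under condition (21), the first sign change occurs at a temperature of order $1/\ln N$ and the last at one of order $N^{1/3}$. By Theorem 4, all these hypotheses hold for the model (22) in a sufficiently strong field.

## IV. CONCLUSION

We proved that the free energy of a unit of topological charge has a thermodynamic limit at every temperature, equal to the chemical potential that neutralizes the magnet. At high temperature we obtained its leading coefficient and its leading finite-size term exactly. At low temperature in the field-polarized regime, we showed that it is set by the competition between textures of opposite charge. For $A>0$ and under condition (21), the negative entropy difference survives in a macroscopic sample, whereas both outer boundaries of the window with $\Delta F_{10}<0$ are finite-size effects.

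We have not proved that $\mu_*$ stays negative between the low- and high-temperature regimes. There, Theorem 1 reduces the question to the sign of the mean charge density, which favors skyrmions in the simulations of Refs. [5–9]. We have not evaluated the size and temperature thresholds, nor $A$ and $E_Q$ for the *ab initio* parameters of Ref. [8], so no quantitative agreement with those small lattices is claimed. At very high temperature or field, the charge is carried by atomic-scale configurations, and the explicit coefficients refer to the lattice definition (2).
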